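\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Wilson lines with a cubic skein relation]{On Wilson lines with a cubic skein relation and 3-Lie algebra knot invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study perturbative invariants of unoriented framed links which satisfy a skein relation on two strands. Such invariants come from self-dual Wilson lines in Chern-Simons theory, but we assume nothing about the gauge algebra, not even that there is one. There are two conclusions.

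1. A cubic skein relation and the values on trivial links determine the invariant. So the skein-theoretic form of the Montesinos-Nakanishi conjecture, which fails for general invariants, holds in perturbation theory. For relations of arbitrary degree we decide exactly when the split unions of finitely many links suffice.

2. The long knot observable of any metric 3-Lie algebra is the product $J(q)J(q^{-1})$ of two Jones polynomials, with an operator in place of $(\log q)^2$. For the inhomogeneous gauge group of BF theory it reduces to the Casson knot invariant.

Both follow from a complete computation of closed four-valent graphs modulo the Filippov identity.
\end{abstract}

\maketitle

\section{\bf Introduction}

Naot \cite{Na} identified the most general knot invariant of Chern-Simons theory with an inhomogeneous gauge group, by showing that the relevant space of diagrams is very small. He asked what other non-semi-simple gauge groups can observe. We approach this by leaving the gauge algebra arbitrary and restricting the Wilson line. The simplest lines obey the skein relation of the Jones or the Kauffman polynomial, and then the relation computes the invariant. Our subject is the next case:

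\begin{center}
\emph{How much can a Wilson line see, if all we know is that\\ it obeys a cubic skein relation?}
\end{center}

\vspace{3mm}
A cubic relation allows one to reduce three half-twists, but it offers no way to change a crossing. Przytycki and Tsukamoto \cite{PT} conjectured that the cubic (``fourth'') skein module of $S^3$ is nevertheless generated by trivial links, and proved that $3$-algebraic links lie in their span. Their conjecture deforms the Montesinos-Nakanishi $3$-move conjecture, and it fell when D\c{a}bkowski and Przytycki \cite{DP} disproved the latter. The usual way to obtain a complete theory is to impose further relations, for example on three strands, as is done for oriented links in \cite{Fu,MW,Ma}.

We show that, for unoriented links and in perturbation theory, no further relation is needed. We first translate a skein relation into a condition on chord diagrams (sections 2.1 and 2.2). Unless the relation belongs to one exceptional class, the condition says that a chord is a totally antisymmetric four-valent vertex. We then compute the resulting space of diagrams (sections 2.3 and 2.4). Its connected part has dimension one in even degrees and zero in odd degrees. The main step is Proposition \ref{key}, which deals with graphs that have no short cycle to start from.

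Section 3 returns to links and proves Theorem \ref{main}, which covers skein relations of every degree. Section 4 identifies the knot invariant of every metric 3-Lie algebra, and comes back to BF theory. Our results do not settle Naot's question for arbitrary Wilson lines. Section 5 says what remains open.

\section{\bf Perturbation theory for a Wilson line with a skein relation}

\subsection{Background on finite type invariants and skein relations}
Links are nonempty, unoriented and framed, and are drawn with the blackboard framing. An invariant has \emph{order at most $m$} if its alternating sum over all ways of switching any $m+1$ chosen crossings of a diagram is zero. It has \emph{finite type} if this holds for some $m$. See \cite{BN} for background.

Fix a commutative ring $R$ and a maximal ideal $\m$ whose residue field $k$ has characteristic zero. Fix an $R$-module $M$ with $\bigcap_n\m^nM=0$.

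\begin{definition}
An $M$-valued link invariant is \emph{perturbative} if its reduction modulo $\m^nM$ has finite type for every $n$.
\end{definition}

The model case is $M=R=\mathbb C[[\hbar]]$, where the condition says that every coefficient has finite type. This holds for the invariant of any $R$-matrix whose braiding squares to the identity at $\hbar=0$ \cite{BL}. Rings of Laurent polynomials in several variables are also allowed.

Let $L$ be a link diagram with an empty box, met by two strands from below and two from above. Write $L(x^i)$ for the link obtained by putting $i$ half-twists in the box, and extend this notation linearly to Laurent polynomials in $x$. Write $L_\infty$ for the link obtained by putting a cap and a cup in the box. A \emph{skein relation of degree at most $N$}, where $N\ge1$, is a pair of conditions
\begin{equation}\label{skein}
v(L(P))+b_\infty v(L_\infty)=0,\qquad
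v(K\text{ with a positive kink})=\alpha\, v(K),
\end{equation}
imposed for all $L$ and all links $K$. Here $P=b_0+b_1x+\dots+b_Nx^N\in R[x]$, $b_\infty\in R$, and $\alpha$ is a unit. A bar will denote reduction modulo $\m$.

\begin{definition}
The relation is \emph{exceptional} if $\bar b_\infty=0$ and $(x^2-1)^2$ divides $\bar P$. It is \emph{cubic} if $N\le3$ and not all of $b_0,\dots,b_N,b_\infty$ lie in $\m$.
\end{definition}

A cubic relation is never exceptional. Over $\mathbb C[[\hbar]]$, every nonzero relation of degree at most three becomes cubic after division by a power of $\hbar$.

\subsection{What the skein relation does to chord diagrams}
In this subsection $v$ is a $k$-valued invariant of order at most $m$ which ignores framing and satisfies the reduction of \eqref{skein} modulo $\m$.

At each double point of a singular link, choose an ordering $(a,b,c,d)$ of the four half-edges such that $a\to b$ and $c\to d$ are the two strands. These local directions decide which resolution is positive. We extend $v$ to singular links by ``positive minus negative''. With $m$ double points the value is unchanged by crossing changes, so it depends only on the abstract four-valent graph and the orderings. The graph may have circles without vertices. The resulting function $w$ on graphs is the \emph{symbol} of $v$.

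We describe graphs by index notation. A vertex is $f_{abcd}$, and a repeated index is an edge. The symbol respects the local relations
\begin{gather}
f_{abcd}=-f_{bacd}=f_{cdab},\label{sym}\\
f_{pqau}f_{ubcd}+f_{pqbu}f_{aucd}+f_{pqcu}f_{abud}+f_{pqdu}f_{abcu}=0.\label{4T}
\end{gather}
The first comes from the sign rule for crossings. The second is the four-term relation \cite{BN}, obtained by moving the strand $p\to q$ around a double point. This takes place in a ball, so no global orientation is needed.

Let $t$ be the vertex $f_{abcd}$, viewed as an operator from two strands $(a,c)$ to two strands $(b,d)$. Let $s$ be the interchange of two strands. They commute, and $st$ is the vertex $f_{adcb}$.

\begin{lemma}\label{symbol}
Let $g=(x-x^{-1})^rg_1$ with $g_1\in k[x^{\pm1}]$, and suppose $v(L(g))=0$ for all $L$. Then $w$ respects the local relation $t^rg_1(s)=0$.
\end{lemma}

\begin{proof}
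Realize the surrounding graph, which has $m-r$ vertices, by a singular diagram outside the box. Each factor $x-x^{-1}$ is a double point in the box. In a singular link with $m$ double points, $x^i$ contributes the permutation $s^i$ to the graph.
\end{proof}

Let $\mu$ be the larger of $1$ and the multiplicity of $-1$ as a root of $\bar P$. If $\bar P=0$, put $\mu=1$. Thus $1\le\mu\le N$.

\begin{proposition}\label{translate}
If the relation is not exceptional, then $w$ is totally antisymmetric in the four half-edges at each vertex, and it vanishes on every graph containing $t^\mu$.
\end{proposition}

\begin{proof}
Half-twists next to a cap only change the framing. Therefore, for every $p\in k[x^{\pm1}]$,
\begin{equation}\label{multiple}
v(L(p\bar P))+p(1)\,\bar b_\infty\, v(L_\infty)=0 .
\end{equation}

Suppose first that $\bar b_\infty\ne0$ and $\bar P(1)=0$. Take $p=1+x$. Then $p\bar P$ is divisible by $x-x^{-1}$, so the first term of \eqref{multiple} vanishes when there are $m$ double points outside the box. Every singular link can be written as some $L_\infty$. Hence $w=0$, and we are done.

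In all other cases $\bar P\ne0$. Let $\mu_0$ and $\nu$ be its multiplicities at $-1$ and at $1$. By \eqref{multiple}, Lemma \ref{symbol} applies to $g=(x-1)^{\mu_0+1}\bar P$ with $r=\mu_0$. Here $g_1(1)=0\ne g_1(-1)$, so
\begin{equation}\label{minus}
t^{\mu_0}(1-s)=0 .
\end{equation}
If $\mu_0\le1$ we get $t=st$. The vertex $f_{abcd}$ is then symmetric in $b,d$ and antisymmetric in $a,b$. So it is zero, and both claims hold.

If $\mu_0\ge2$, then either $\nu=0$, or $\nu=1$ and $\bar b_\infty=0$. In both cases Lemma \ref{symbol} applies to $g=(x-1)^{1-\nu}\bar P$ with $r=1$. Now $g_1(-1)=0\ne g_1(1)$, so $st=-t$. Together with \eqref{sym}, this gives total antisymmetry. Finally \eqref{minus} becomes $2t^\mu=0$.
\end{proof}

\subsection{The structure of networks with legs}
We now allow graphs with free ends. For a totally antisymmetric vertex, put $[abc\,|\,deg]=f_{abcu}f_{degu}$. Then \eqref{4T} takes the form
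\begin{equation}\label{exchange}
[pqa\,|\,bcd]=[pqb\,|\,acd]+[pqc\,|\,bad]+[pqd\,|\,bca].
\end{equation}
In words: given an edge, a half-edge at one end may be exchanged with each of the three other half-edges at the opposite end, and the results added. This is the Filippov identity of a metric 3-Lie algebra \cite{Fi}. Its likeness to the Pl\"ucker relations is known \cite{FP}.

\begin{definition}
A \emph{network} is a finite graph with totally antisymmetric four-valent vertices and labelled free ends, called \emph{legs}. Circles and bare arcs are allowed as components. We work with $k$-linear combinations of networks modulo the \emph{exchange relation} \eqref{exchange}. A \emph{bridge} is an edge between two vertices which lies on no cycle.
\end{definition}

The exchange relation preserves connectedness and the number of vertices. Every component has an even number of legs. A network with an edge from a vertex to itself is zero by antisymmetry, and we discard such networks without further mention.

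If $Y$ is a network with legs $x_1,\dots,x_n$, then
\begin{equation}\label{inv}
\sum_{i=1}^n f_{pqx_iu}\,Y(x_1,\dots,x_{i-1},u,x_{i+1},\dots,x_n)=0 .
\end{equation}
This is the usual invariance of diagrams \cite{BN,Vo}. To prove it, add the relations \eqref{4T} at all vertices of $Y$. The two terms belonging to an internal edge cancel, and so do the two terms of \eqref{inv} belonging to a bare arc.

\begin{lemma}\label{bridge}
Suppose that, in a connected network, the vertex carrying the leg $b$ is an end of a bridge. Then the network is a combination of connected networks in which $b$ shares its vertex with another leg.
\end{lemma}

\begin{proof}
Write the vertex as $f_{bpxu}$, where $u$ is the bridge. Apply \eqref{inv}, with the pair $(b,p)$, to the part of the network beyond the bridge. One term is the given network. In each of the others, $b$ shares its vertex with a leg of that part.
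\end{proof}

Consider a linear functional on connected networks with a fixed set of legs and a fixed number $m\ge1$ of vertices. We say that it \emph{isolates} the leg $b$ if it vanishes whenever $b$ shares its vertex with another leg. By Lemma \ref{bridge} it then also vanishes whenever the vertex of $b$ meets a bridge. We call the functional \emph{symmetric} if it is invariant under all permutations of the legs. By antisymmetry of the vertex, a symmetric functional isolates every leg. The converse holds in a strong form.

\begin{proposition}\label{key}
A functional which isolates one leg is symmetric.
\end{proposition}

\begin{proof}
Let $w$ isolate $b$. We use induction on $m$. For $m=1$ we have $w=0$.

If $Y$ is a connected part of a network $X$, we can replace $Y$ by any connected network $Y'$ with the same legs and the same number of vertices, and then evaluate $w$. We call the resulting function of $Y'$ the functional \emph{induced on $Y$}.

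\smallskip
\emph{Step 1. Suppose $X$ has a vertex $u$ with half-edges $c,d,e,e'$. Suppose that each of $c,d$ is a leg or a bridge, and that $e,e'$ are edges leading into the same component $Y$ of $X-u$, which contains $b$. Then $w(X)=0$.}

We claim that the functional induced on $Y$ isolates $b$. Let $b$ share its vertex in $Y'$ with another leg of $Y'$. If that leg is a leg of $X$, the value is zero. Otherwise we may assume it is $e$, so that $e$ joins the vertex of $b$ to $u$. Exchange $b$ along $e$ with $c$, $d$ and $e'$. In each of the three terms $b$ shares a vertex with $c$ or with $d$, and these are still legs or bridges. So all three terms have value zero, which proves the claim.

By induction the induced functional is symmetric. It is also antisymmetric in $e,e'$, because of the vertex $u$. Hence it is zero.

\smallskip
\emph{Step 2. Suppose $X$ has a vertex $u$ all of whose half-edges are legs or bridges. Then $w(X)=0$.}

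This is clear if $u$ carries $b$. Otherwise let $e$ be the bridge from $u$ to the component $Y$ of $X-u$ which contains $b$. Let $u'$ be the end of $e$ in $Y$, and let $c,d,g$ be the other half-edges at $u$. Every leg of $Y$ is a leg or a bridge of $X$, so the functional induced on $Y$ isolates $b$. By induction it is symmetric, and therefore it isolates $e$. Thus $w(X)=0$ unless the other three half-edges at $u'$ belong to edges $e_1,e_2,e_3$ of $Y$ which are not bridges.

In that remaining case, exchange $g$ along $e$ with $e_1$, $e_2$ and $e_3$. In the $i$-th term the half-edges at $u$ are $c,d,e,e_i$. Since $Y-e_i$ is connected, $e$ and $e_i$ lead into the same component, and this component contains $b$. Step 1 applies to each term.

\smallskip
\emph{Step 3. The functional $w$ isolates every leg.}

Let a vertex $u$ carry two legs. We may assume that it does not carry $b$. If its other two half-edges are legs or bridges, use Step 2. Otherwise a cycle passes through both of them, so $X-u$ is connected. Then use Step 1.

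\smallskip
\emph{Step 4. For every leg $a\ne b$ we have $w(X)=w(X^{ab})$, where $X^{ab}$ is $X$ with the labels $a$ and $b$ interchanged.}

Let $u$ be the vertex of $a$. If $u$ meets another leg or a bridge, both values vanish by Step 3 and Lemma \ref{bridge}. Otherwise $u$ meets three edges, none of them a bridge. Each component of $X-u$ must receive at least two of these edges, so $Y=X-u$ is connected.

Consider the functional induced on $Y$ by $X\mapsto w(X)-w(X^{ab})$. We check that it isolates $b$. If $b$ shares its vertex in $Y'$ with a leg of $X$, both values vanish by Step 3. If $b$ shares its vertex with an edge coming from $u$, then the network contains $[pqa\,|\,bcd]$. In the last two terms of \eqref{exchange}, $a$ and $b$ share a vertex. Hence $[pqa\,|\,bcd]$ and $[pqb\,|\,acd]$ have the same value, as required.

By induction this functional is symmetric. It is also antisymmetric in the three edges coming from $u$, so it is zero. This proves Step 4. The transpositions of $b$ with the other legs generate all permutations, and the proposition follows.
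\end{proof}

\subsection{There is only one closed connected network in each even degree}
Let
\[
\Theta_{ab}=f_{aijk}f_{bijk}
\]
be the triple edge with two legs. Networks with two legs can be composed like matrices. Applying \eqref{inv} to $\Theta$ gives
\begin{equation}\label{slide}
f_{pqau}\Theta_{ub}=f_{pqub}\Theta_{ua}.
\end{equation}
So a copy of $\Theta$ slides across any vertex, just as insertions do for trivalent graphs in \cite{Vo}.

\begin{lemma}\label{three}
Put $U=f_{abij}f_{cikl}f_{djkl}$ and $C=f_{abij}f_{ijkl}f_{klcd}$. Then
\[
U=\tfrac13 f_{abcu}\Theta_{ud},\qquad C=\tfrac23 f_{abcu}\Theta_{ud}.
\]
\end{lemma}

\begin{proof}
We have $U=-[abj\,|\,ckl]f_{djkl}$, and
\[
[abj\,|\,ckl]=[abc\,|\,jkl]+[abk\,|\,cjl]+[abl\,|\,ckj].
\]
Contract this identity with $-f_{djkl}$. The first term on the right gives $f_{abcu}\Theta_{ud}$. Each of the other two gives $-U$ after renaming indices. This proves the first formula.

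Next, $C=f_{abij}[jki\,|\,cdk]$, and
\[
[jki\,|\,cdk]=[jkc\,|\,idk]+[jkd\,|\,cik]+[jkk\,|\,cdi].
\]
The last term is zero. Each of the other two gives $U$ when contracted with $f_{abij}$. So $C=2U$.
\end{proof}

For a network $Y$ with legs $x_1,\dots,x_4$, let
\[
t_{ij}Y=f_{x_iux_ju'}\,Y(\dots,u,\dots,u',\dots),
\]
with $u$ in position $i$ and $u'$ in position $j$. Thus $t_{ij}=t_{ji}$ joins two legs by a new vertex. Contracting $q$ with $x_i$ in \eqref{inv} gives $\sum_{j\ne i}t_{ij}Y=0$. Add this identity for two legs and subtract it for the other two. The result is
\begin{equation}\label{opposite}
t_{ij}Y=t_{kl}Y\qquad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\}.
\end{equation}

\begin{lemma}\label{triple}
A connected network with two legs and $m\ge1$ vertices is a combination of networks containing a triple edge.
\end{lemma}

\begin{proof}
We use induction on $m$. Let $w$ be a functional on such networks which vanishes on those with a triple edge. We must show $w=0$.

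Let $A$ be a connected network with four legs, and let $Y$ be a network with four legs and no closed component. Write $A\cdot Y$ for the result of gluing their legs $1,2,3$ in pairs. This is a connected network with two legs. We always take the total number of vertices to be $m$. Say that $A$ is \emph{null} if $w(A\cdot Y)=0$ for every $Y$. We claim that $A$ is null if the following three conditions hold.
\begin{enumerate}
\item[(i)] $A$ is antisymmetric in two of the legs $1,2,3$.
\item[(ii)] $t_{12}A$, $t_{13}A$ and $t_{23}A$ are null.
\item[(iii)] Joining any two legs of $A$ gives zero or creates a triple edge.
\end{enumerate}

If $Y$ is disconnected, it has two components with two legs each. If both are bare arcs, (iii) applies. Otherwise we apply the induction hypothesis to a component which has a vertex.

Now let $Y$ be connected. If two legs of $Y$ share a vertex, then $Y=\pm t_{ij}Y'$ for some $Y'$. By \eqref{opposite} we may take $i,j\le3$. Then $A\cdot t_{ij}Y'=t_{ij}A\cdot Y'$, which has value zero by (ii). So the functional $Y\mapsto w(A\cdot Y)$ on connected networks isolates a leg. It is symmetric by Proposition \ref{key}, and hence zero by (i). The claim is proved.

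Take first $A=t_{ij}f$ with $i,j\le3$. This is a double edge with two legs at each end, so (i) and (iii) hold. Up to signs and labels, $t_{kl}A$ is $C$ if the legs $k,l$ share a vertex of $A$, and $U$ if they do not. So (ii) follows from Lemma \ref{three}, and $t_{ij}f$ is null.

The claim now applies to the single vertex $A=f$. Every network under consideration has the form $\pm f\cdot Y$, so $w=0$.
\end{proof}

\begin{proposition}\label{closed}
The space of connected networks with two legs and $m$ vertices is zero for odd $m$, and has basis $\Theta^{m/2}$ for even $m$. The space of closed connected networks with $m$ vertices is zero for odd $m$, and has basis $\Tr\Theta^{m/2}$ for even $m$.
\end{proposition}

\begin{proof}
The case $m=0$ is clear. For $m\geq 1$, use Lemma \ref{triple} to find a triple edge, and slide it to a leg by \eqref{slide}. What remains is a connected network with two fewer vertices. Induction gives the spanning statement for two legs. A closed connected network is the trace of a connected network with two legs, obtained by cutting an edge on a cycle.

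Finally, the volume form on $k^4$ satisfies \eqref{4T}, because it is invariant under $\mathfrak{so}_4$. It evaluates $\Theta$ to $6$ times the identity. So none of the listed elements is zero.
\end{proof}

\section{\bf What a skein relation leaves undetermined}

\subsection{From networks back to links}
Let $T_j$ be the connected sum of $j$ right-handed trefoils, with zero framing. In particular $T_0$ is the unknot.

\begin{lemma}\label{vanish}
Let $v$ be a $k$-valued finite type invariant which ignores framing and satisfies the reduction of a non-exceptional relation. If $v$ vanishes on all split unions of knots $T_j$ with $2j<\mu$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose $v\ne0$, and let $m$ be its exact order, so that its symbol $w$ is not zero. By Proposition \ref{translate}, $w$ is a functional on closed networks. By Proposition \ref{closed}, it is nonzero on some disjoint union
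\[
X=\Tr\Theta^{j_1}\sqcup\dots\sqcup\Tr\Theta^{j_r}.
\]

For $j\ge1$, the closure of $t^{2j}$ is a ring of $2j$ vertices joined by double edges. By the formula for $C$ in Lemma \ref{three} and by \eqref{slide}, this ring equals $\pm(2/3)^{j-1}\Tr\Theta^j$. Since $w$ vanishes on graphs containing $t^\mu$, we must have $2j_i<\mu$ for every $i$.

Replace two crossings of the standard trefoil diagram by double points. The connected sum of $j$ copies of this singular knot has graph $\pm\Tr\Theta^j$, and its resolutions are knots $T_i$ with $i\le j$. Taking split unions, we express $w(X)$ as a signed sum of values of $v$ which were assumed to vanish. This is a contradiction.
\end{proof}

\subsection{Exceptional relations}
For odd $n\ge3$, define
\[
\lambda_n(L)=\sum_{\{K_1,\dots,K_n\}}\ \prod_{i<j}\operatorname{lk}(K_i,K_j),
\]
where the sum is over sets of $n$ distinct components of $L$. Each component occurs $n-1$ times in the product, so $\lambda_n$ does not depend on orientations. It is a finite type invariant.

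\begin{lemma}\label{linking}
The invariant $\lambda_n$ satisfies $\lambda_n(L(g))=0$ for every multiple $g$ of $(x^2-1)^2$. It vanishes on split unions of links with fewer than $n$ components each, but it is not zero.
\end{lemma}

\begin{proof}
Adding a full twist in the box changes at most one linking number between distinct components, and always by the same amount. Since $\lambda_n$ is affine in each linking number, its second difference under full twists is zero. In a split union as described, any $n$ components include two with linking number zero. On the $(n,n)$ torus link the value is $\pm1$.
\end{proof}

\subsection{The most general perturbative solution of a skein relation}

\begin{theorem}\label{main}
Consider perturbative invariants which satisfy a skein relation \eqref{skein} of degree at most $N$.
\begin{enumerate}
\item[(a)] If the relation is cubic, such an invariant is determined by its values on trivial links.
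\item[(b)] If the relation is not exceptional, such an invariant is determined by its values on split unions of the knots $T_j$ with $0\le 2j<N$.
\item[(c)] If the relation is exceptional and $\bar\alpha=\pm1$, no finite set of links has this property. That is, for any finite set of links there is a nonzero $k$-valued solution of finite type which vanishes on all their split unions.
\end{enumerate}
If $\bar\alpha\ne\pm1$, the only perturbative solution is zero.
\end{theorem}

\begin{proof}
Let $v_0$ be a nonzero perturbative solution. There is a largest $n$ such that all its values lie in $\m^nM$. Reduce modulo $\m^{n+1}M$ and compose with a suitable $k$-linear functional. We obtain a nonzero $k$-valued finite type invariant $v$. It satisfies the reduced relation and vanishes wherever $v_0$ does.

If $v$ has order at most $m$, switching the crossings of $m+1$ kinks gives $(\bar\alpha-\bar\alpha^{-1})^{m+1}v=0$. Hence $\bar\alpha=\pm1$, which proves the last assertion.

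Multiplying an invariant by $(-1)^{\#\text{crossings}}$ preserves finite type, and replaces $(P(x),b_\infty,\alpha)$ by $(P(-x),b_\infty,-\alpha)$. This affects none of the hypotheses. So in all three parts we may assume $\bar\alpha=1$, and then $v$ ignores framing.

For (b), let $v_0$ be the difference of two distinct solutions which agree on the listed links. Since $\mu\le N$, Lemma \ref{vanish} gives $v=0$, a contradiction.

For (a), the same argument works if $\mu\le2$, since then only $T_0$ occurs in Lemma \ref{vanish}. If $\mu=3$, then $\bar b_3\ne0$. Apply the relation to the two-strand braid closures of $x^{-1},1,x,x^2$, and then to those of $1,x,x^2,x^3$. In both cases $L_\infty$ is an unknot. This expresses first the Hopf link and then the trefoil through trivial links, and it does so in the presence of any other split components. So $v$ vanishes on all split unions of $T_0$ and $T_1$, and Lemma \ref{vanish} applies again.

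For (c), take $\lambda_n$ from Lemma \ref{linking}, with $n$ larger than the number of components of each of the given links.
\end{proof}

Here is how (a) applies to Wilson lines. If $V$ is an irreducible orthogonal module and $V\otimes V$ has at most four independent endomorphisms, then the operators of $1,x,x^2,x^3$ and of the cap and cup are linearly dependent. So the quantum invariant of $V$ satisfies a cubic relation. Examples are the $7$-dimensional module of $G_2$ and the spinor module of $\mathfrak{so}_7$. By Theorem \ref{main}, any perturbative invariant with the same relation and the same values on trivial links is this same invariant, whatever gauge algebra it came from.

\section{\bf 3-Lie algebras, BF theory and the Jones polynomial}

Let $\g$ be a finite dimensional metrized complex Lie algebra, not necessarily semi-simple, with dual bases $X_i$ and $X^i$. Let $V$ be a finite dimensional module with an invariant nondegenerate symmetric form. The tensor
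\[
f(a,b,c,d)=\sum_i\langle X_ia,b\rangle\langle X^ic,d\rangle
\]
satisfies \eqref{sym} and \eqref{4T}. We call $V$ a \emph{3-Lie Wilson line} if $f$ is totally antisymmetric. Metric 3-Lie algebras arise in exactly this way \cite{MFMR}. Define an operator $\ell$ on $V$ by $\langle\ell a,b\rangle=\Theta(a,b)/6$.

Let $Z_V(K)\in\operatorname{End}(V)[[\hbar]]$ be the observable of a long knot $K$ with zero framing. By this we mean the Kontsevich integral, normalized to be $1$ on the unknot, evaluated on $V$ with no trace and with the factor $\hbar^m$ in degree $m$. We use two standard facts \cite{BN,LM}. For the standard module of $\mathfrak{sl}_2$ with the trace form, $Z_V(K)$ is the Jones polynomial $J_K(e^{\pm\hbar})$, normalized to be $1$ on the unknot, where the sign is a matter of convention. For a direct sum of metrized Lie algebras acting on a tensor product, $Z$ is the tensor product of the two observables.

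The series $J_K(e^u)J_K(e^{-u})$ is even in $u$. Write it as $\sum_jz_j(K)u^{2j}$.

\begin{theorem}\label{jones}
For every 3-Lie Wilson line and every knot $K$,
\[
Z_V(K)=\sum_{j\ge0}z_j(K)\,\hbar^{2j}\ell^{\,j}
=J_K(e^{u})J_K(e^{-u})\Big|_{u^2=\hbar^2\ell}.
\]
\end{theorem}

\begin{proof}
A chord diagram on an interval defines a connected network with two legs, and its value on $V$ is the value of that network. By Proposition \ref{closed} over $\mathbb Q$, we therefore have $Z_V(K)=\sum_jz'_j(K)\hbar^{2j}\ell^{\,j}$, with rational numbers $z'_j(K)$ which do not depend on $\g$ or $V$.

To find these numbers, take $\g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with the trace form on the first summand and its negative on the second. Let $V=\mathbb C^2\otimes\mathbb C^2$, with the product of the two symplectic forms. On $V\otimes V$ the chord acts by $t=s_1-s_2$, where $s_i$ interchanges the two copies of the $i$-th factor. Since $s=s_1s_2$, we have $st=-t$. So $V$ is a 3-Lie Wilson line.

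Here $\ell$ is a scalar, because $V$ is irreducible. Also $\Tr\Theta=\Tr t^2=\Tr(2-2s)=24$, so $\ell=1$. By the two facts above, $Z_V(K)=J_K(e^\hbar)J_K(e^{-\hbar})$. Hence $z'_j=z_j$.
\end{proof}

It is known that the volume form in dimension four gives the only simple 3-Lie algebra with a positive definite metric \cite{Ng,Pa,GG}. Proposition \ref{closed} and Theorem \ref{jones} show that this example controls all closed diagrams and all long knot observables, with no assumption of positivity or simplicity.

We now return to the gauge group of \cite{Na}. Let $\g_0$ be semi-simple, with its Killing form. Let $\g=\g_0\ltimes\overline{\g_0}$ be the inhomogeneous algebra, whose metric pairs the two summands. Let $V$ be the orthogonal sum of $\g_0$ and a hyperbolic plane, and let $e$ be a nonzero null vector in that plane. Let $X\in\g_0$ act by the adjoint action on $\g_0$ and by zero on the plane, and put
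\[
\overline X\,a=\langle X,a\rangle e-\langle e,a\rangle X .
\]
This is the Lorentzian 3-Lie algebra of \cite{GMR}.

\begin{corollary}
For this Wilson line of BF theory,
\[
Z_V(K)\,a=a+\hbar^2c_2(K)\,(\dim\g_0)\,\langle e,a\rangle e ,
\]
where $c_2$ is the coefficient of $z^2$ in the Alexander-Conway polynomial.
\end{corollary}

\begin{proof}
Put $\varphi(a,b,c)=\langle[a,b],c\rangle$ on $\g_0$, and extend it by zero to $V$. Substituting the action into the definition of $f$ gives
\[
f_{abcd}=\varphi_{abc}e_d-\varphi_{abd}e_c+\varphi_{acd}e_b-\varphi_{bcd}e_a ,
\]
which is totally antisymmetric. Any contraction of $e$ with $e$ or with $\varphi$ is zero, and the full contraction of $\varphi$ with itself is $-\dim\g_0$. So $\Theta_{ab}=-(\dim\g_0)e_ae_b$, and $\ell^2=0$. Since $J_K(e^u)=1-3c_2(K)u^2+O(u^3)$, we have $z_1=-6c_2$. Now apply Theorem \ref{jones}.
\end{proof}

The trace of this operator does not depend on $K$. So this line gives a closed formula for the phenomenon found in \cite{Na}: the long knot carries information which the standard observable loses.

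\section{\bf Discussion: the limits of the method}

The word ``perturbative'' cannot be removed from Theorem \ref{main}(a). Consider the function which is $0$ on links that $3$-moves reduce to a trivial link, and $1$ on all other links. It satisfies \eqref{skein} with $P=x^3-1$, $b_\infty=0$ and $\alpha=1$. It vanishes on trivial links, and by \cite{DP} it is not zero.

Theorem \ref{main} is a uniqueness statement. We have not determined which relations, and which values on trivial links, actually occur.

Our argument needs unoriented links. For oriented links, the corresponding condition is a symmetry only between the two incoming and between the two outgoing half-edges, as in the infinitesimal algebra studied in \cite{Ma}. Step 1 of Proposition \ref{key} then fails at a vertex where $e$ is incoming and $e'$ is outgoing. We do not know whether the oriented form of Theorem \ref{main}(a) holds. It would apply to the Links-Gould polynomial.

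Finally, the broadest form of Naot's question allows every gauge algebra and every Wilson line. Its best known test case is whether a rational finite type invariant can distinguish a knot from its reverse, which Kuperberg \cite{Ku} has ruled out through four loops. We have not settled that problem.

\end{document}
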